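\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Hu's two-commodity theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multicommodity flow, hindrance, wave, locking}
\subjclass[2020]{Primary: 05C63 Secondary: 05C21, 05C40, 05C45}

\begin{document}
\begin{abstract}
Let $G$ be a graph of any cardinality with no finite cut of odd size, and let $\{s_1,t_1\}$ and $\{s_2,t_2\}$ be pairs of vertices. We prove that there are edge-disjoint paths, each joining $s_1$ to $t_1$ or $s_2$ to $t_2$, and a cut that separates both pairs and consists of exactly one edge from each path. This extends the two-commodity theorems of Hu and of Rothschild and Whinston to infinite graphs in the way the Aharoni--Berger theorem extends Menger's. As a consequence we determine all systems of commodities for which such a statement holds.
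\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a graph of any cardinality in which we want to pack edge-disjoint paths between two vertices $s$ and $t$. An edge set $C$ is \emph{orthogonal} to a set $\mathcal P$ of edge-disjoint paths if it consists of exactly one edge from each path in $\mathcal P$. Aharoni and Berger \cite{AB}, confirming a conjecture of Erd\H os, proved that some set of edge-disjoint $st$-paths has an orthogonal cut separating $s$ from $t$. The central obstructions in their proof are called hindrances. Jo\'o \cite{JooWasteful} showed that a wasteful partial linkage forces a hindrance, and asked whether the hindrances needed for uncountable graphs can be obtained in a similarly direct way, without passing to an auxiliary bipartite graph.

In finite graphs the duality between paths and cuts survives if there are two pairs of terminals, or \emph{commodities}, instead of one. Hu \cite{Hu} proved this for half-integral flows, and Rothschild and Whinston \cite{RW} for edge-disjoint paths in Eulerian graphs. For three commodities it fails. We refer to \cite[Part VII]{Schrijver} for the finite theory. In this paper we develop hindrances for two commodities and use them to prove the infinite version.

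We call $G$ \emph{inner Eulerian} with respect to $T\subseteq V$ if there is no $X\subseteq V\setminus T$ for which the cut $\delta(X)$ is finite and of odd size. For $T=\emptyset$ we say \emph{Eulerian}. Our main result is the following.

\begin{theorem}\label{thm: main}
Let $s_1\neq t_1$ and $s_2\neq t_2$ be vertices of a graph $G$ that is inner Eulerian with respect to $\{s_1,t_1,s_2,t_2\}$. Then there is a set $\mathcal P$ of edge-disjoint paths, each an $s_1t_1$-path or an $s_2t_2$-path, and a cut orthogonal to $\mathcal P$ that separates $s_1$ from $t_1$ and $s_2$ from $t_2$.
\end{theorem}

We deduce it from a stronger statement. A \emph{$T$-path} joins two distinct vertices of $T$ and has no internal vertex in $T$. A set $\mathcal P$ of edge-disjoint $T$-paths \emph{locks} $A\subseteq T$ if there is an $X\subseteq V$ with $X\cap T=A$ such that $\delta(X)$ is orthogonal to the set of paths in $\mathcal P$ between $A$ and $T\setminus A$.

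\begin{theorem}\label{thm: lock}
If $G$ is inner Eulerian with respect to $T$ and $A_1,A_2\subseteq T$, then some set of edge-disjoint $T$-paths locks both $A_1$ and $A_2$.
\end{theorem}

For finite graphs this is a case of the locking theorem of Karzanov and Lomonosov \cite{KL}. The closest infinite result we know is Jo\'o's extension of the Lov\'asz--Cherkassky theorem \cite{JooLC}, which locks all singletons of $T$. There the cuts can be chosen to be nested, whereas the cuts in Theorem \ref{thm: lock} may have to cross.

Two consequences are the infinite version of Hu's theorem, which needs no parity assumption, and a complete description of the commodities for which the duality holds.

\begin{corollary}\label{cor: Hu}
Let $s_1\neq t_1$ and $s_2\neq t_2$ be vertices of any graph. There is a family of $s_1t_1$-paths and $s_2t_2$-paths that uses each edge at most twice, and a cut $C$ separating both pairs, such that each path has exactly one edge in $C$ and each edge of $C$ is used exactly twice.
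\end{corollary}

\begin{corollary}\label{cor: char}
For a nonempty simple graph $H$ without isolated vertices the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every Eulerian graph $G$ with $V(H)\subseteq V(G)$ there is a set of edge-disjoint paths, each joining the ends of an edge of $H$, with an orthogonal edge set that meets all paths of this kind.
\item $H$ is complete bipartite or consists of two disjoint edges.
\end{enumerate}
\end{corollary}

In a finite graph one can solve the one-commodity problems for $A_1=\{s_1,s_2\}$ and $A_2=\{s_1,t_2\}$ separately, and take half the sum and half the difference of the two flows (see \cite{Seymour}). This breaks down in infinite graphs. Take a ray $v_0v_1\dots$, join every $v_n$ to $s_2$ and to $t_2$, join $v_0$ to $s_1$, and leave $t_1$ isolated. The paths $s_1v_0t_2$ and $s_2v_nv_{n+1}t_2$ for $n<\omega$ lock $A_1$ with the cut $\delta(A_1)$. By symmetry $A_2$ can be locked with $\delta(A_2)$. No system does both with these cuts, since $s_1v_0$ would have to lie on an $s_1t_1$-path. So the two cuts cannot be chosen independently.

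Our proof does not use the Aharoni--Berger theorem, but it borrows ideas from several sources. Waves, hindrances, looseness and the plan of safely linking one source at a time are adapted from \cite{AB}. Splitting off is used for related purposes in \cite{Lovasz,JooLC}. Popular vertices and stationary families of obstructions come from \cite{ANS,AharoniKonig,JooWasteful}, and our use of elementary submodels follows \cite{Soukup}. Lemma \ref{lem: reflection} is a counterpart in our setting of the step that Jo\'o asks about, and its proof uses no bipartite conversion.

Section \ref{sec: notation} fixes the terminology and Section \ref{sec: proof} contains the proofs. Two open problems are stated in Section \ref{sec: outlook}.

\section{Notation}\label{sec: notation}
Loops and parallel edges are allowed. In a digraph, $xy$ denotes an edge from $x$ to $y$. For an edge set $F$ and a vertex set $Z$, we write $d^+_F(Z),d^-_F(Z)\in\omega\cup\{\infty\}$ for the numbers of edges in $F$ leaving and entering $Z$. We omit $F$ if it is the whole edge set.

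A \emph{network} is a digraph $D=(V,E)$ with two distinguished vertices $a\neq b$. All other vertices are \emph{inner}. We identify $H\subseteq E$ with the network $(V,H)$. A \emph{trail} is a directed walk without repeated edges whose internal vertices are inner. Trails are finite unless we say otherwise, and an \emph{infinite trail} is one-way infinite, forwards or backwards. A \emph{circuit} is a closed directed walk on inner vertices without repeated edges. A \emph{piece} is a circuit or a non-trivial trail with both ends in $\{a,b\}$. The network is \emph{Eulerian} if $E$ can be partitioned into pieces. A \emph{reorientation} of $D$ arises by reversing some edges each of which lies on a circuit of $D$.

Let $a\in X\subseteq V-b$. We obtain $D/X$ by deleting the edges inside $X$ and identifying $X$ with $a$. A \emph{weak wave} on $X$ is a partition of the edges with an end in $X$ into
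\begin{itemize}
\item circuits inside $X$, and
\item finite or infinite trails that start or end at $a$ and have all their internal vertices in $X$.
\end{itemize}
It is a \emph{wave} if each of its trails is finite and goes from $a$ to $V\setminus X$ (an \emph{out-trail}), from $V\setminus X$ to $a$ (an \emph{in-trail}), or from $a$ to $a$. We then call $X$ a \emph{wave set}. A wave is a \emph{hindrance} if it contains an $aa$-trail, and \emph{perfect} otherwise. A network is \emph{hindered} if it has a hindrance. It is \emph{loose} if it is Eulerian, has no loop at $a$, and has no wave set other than $\{a\}$. Loose networks are unhindered.

To \emph{split off} a trail is to replace it by one edge from its initial to its terminal vertex. To split off a circuit is to delete it. To \emph{add a token} at an inner vertex $z$ is to add new edges $az$ and $za$. A \emph{reduct} of $D$ is obtained by finitely many steps of the following kinds:
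\begin{enumerate}
\item reversing a circuit;
\item adding a token;
\item splitting off any set of edge-disjoint trails and circuits, and deleting some isolated inner vertices.
\end{enumerate}
Each edge of a reduct stands for a trail made of edges of $D$, possibly reversed, and token edges. We say that it \emph{represents} the edges of this trail. If there is a perfect wave on $X$, then $D/X$ is a reduct of $D$.

Let $xy$ be an edge that has an inner end and is not incident with $a$. To \emph{cut} it is to replace it by its \emph{halves} $xa$ and $ay$. The result is a reduct, since we can add a token at an inner end and split off a trail of length two.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}
Most of this section is devoted to the following theorem, which we will apply twice.

\begin{theorem}\label{thm: network}
For every Eulerian network $D$ there is a set $X$ with $a\in X\subseteq V-b$, and a partition of a reorientation of $D$ into pieces, such that each $ab$-trail and each $ba$-trail in the partition has exactly one edge in $\delta(X)$ and the other pieces have none.
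\end{theorem}

The set $X$ will be the largest wave set. The main task is to partition a reorientation of the loose network $D/X$ into pieces without using $aa$-trails.

\subsection{Preparations}
\begin{observation}\label{obs: Euler}
In an Eulerian network $d^-(Z)=d^+(Z)$ for every set $Z$ of inner vertices. Being Eulerian is preserved by deleting one piece, splitting off one trail, reversing one circuit, adding a token, identifying inner vertices with $a$ or with $b$, and deleting edges that have no inner end.
\end{observation}
\begin{proof}
The first three operations affect only finitely many pieces of a given partition, and a finite network is Eulerian if in-degree equals out-degree at its inner vertices. The rest is immediate.
\end{proof}

\begin{observation}\label{obs: splice}
Let $\mathcal W$ be a wave on $X$ in $D$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal W'$ is a wave on $X'$ in $D/X$, then prolonging its trails along those of $\mathcal W$ gives a wave on $X\cup X'$ in $D$. It is perfect if $\mathcal W$ and $\mathcal W'$ are.
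\item If $a\in S\subseteq V-b$, then $(X\setminus S)+a$ is a wave set of $D/S$.
\item Being a wave set depends only on the edges with an end in $X-a$.
\end{enumerate}
\end{observation}
\begin{proof}
In (i) we keep the circuits and $aa$-trails of $\mathcal W$. For (iii), any other edge at $a$ forms a trail by itself. For (ii), break the members of $\mathcal W$ at their visits to $S$ and use (iii).
\end{proof}

\begin{lemma}\label{lem: union}
Let $\mathcal W_i$ be a wave on $X_i$ for $i<\xi$. There is a weak wave on $X:=\bigcup_{i<\xi}X_i$ that contains the $aa$-trails of $\mathcal W_0$.
\end{lemma}
\begin{proof}
The \emph{index} of $v\in X-a$ is the least $i$ with $v\in X_i$. Pair the ingoing with the outgoing edges of $v$ as this $\mathcal W_i$ does. The pairings partition the edges with an end in $X$ into maximal walks. A walk without internal vertices is an edge at $a$. On any other walk choose an internal vertex of least index $i$. From there the walk follows a whole member of $\mathcal W_i$, because it meets no vertex of smaller index. Hence it is a circuit, or starts or ends at $a$. The $aa$-trails of $\mathcal W_0$ are among the walks.
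\end{proof}

We call a wave set $X$ \emph{overloaded} if every $v\in X$ lies on an $aa$-trail of some hindrance on $X$.

\begin{lemma}\label{lem: overloaded}
If there is a hindrance on $X$, then there is an overloaded $X'\subseteq X$ such that every $v\in X'$ also lies on an $aa$-trail of some hindrance on $X$.
\end{lemma}
\begin{proof}
Let $C$ be an $aa$-trail of the hindrance $\mathcal W$. Colour the in-trails red and the other members of $\mathcal W-C$ blue. Let $X'$ consist of $a$ and those $v\in X-a$ from which $C$ can be reached inside $X-a$ by a path that uses blue edges forwards and red edges backwards. Then
\begin{equation}\label{eq: boundary}
\text{edges from $V\setminus X'$ to $X'-a$ are red, and edges from $X'-a$ to $V\setminus X'$ are blue.}
\end{equation}
Let $v\in X'-a$ and let $P$ be such a path from $v$ to $w\in V(C)$. Colour $C$ blue up to a visit of $w$ and red afterwards. Consider the finite union of $C$ and the members of $\mathcal W$ that share an edge with $P$. There the blue in-degree exceeds the blue out-degree by one at $w$, the opposite holds for red, and both colours are balanced at the other vertices of $X-a$.

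Exchanging the colours on $P$ moves this imbalance to $v$. No blue edge enters $X$, so the blue edges of the union now split into an $av$-trail, out-trails, $aa$-trails and circuits. Likewise the red edges split into a $va$-trail, in-trails, $aa$-trails and circuits. Joining the two trails at $v$ gives a hindrance on $X$ with an $aa$-trail through $v$.

Property \eqref{eq: boundary} still holds, as $P$ lies in $X'$. Thus the new $aa$-trail lies in $X'$. All other members are monochromatic, so breaking them at their visits to $V\setminus X'$ and discarding the edges with no end in $X'$ gives a hindrance on $X'$. For $v=a$ we do the same with $\mathcal W$ itself.
\end{proof}

\subsection{Elimination of infinite trails}
An edge set $B$ is \emph{fed} if none of its edges leaves $b$ and $d^+_B(Z)\leq d^-_B(Z)$ for every set $Z$ of inner vertices. Dually, $R$ is \emph{drained} if none of its edges enters $b$ and $d^-_R(Z)\leq d^+_R(Z)$ for every such $Z$.

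\begin{lemma}\label{lem: fed}
A countable edge set is fed if and only if it can be partitioned into circuits and finite or infinite trails starting at $a$. The dual statement holds for drained sets.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, suppose we have chosen finitely many edge-disjoint circuits and finite trails from $a$ in the fed set $B$, and $e=uv\in B$ is uncovered. If $u=a$, we start a new trail. Otherwise let $Z$ be the set of inner vertices from which $u$ can be reached by an uncovered trail in $B$.

If $v\in Z$, we cover $e$ by a new circuit. If an uncovered edge of $B$ goes from $a$ to $Z$, or one of our trails ends in $Z$, we cover $e$ by a new or a prolonged trail. In the remaining case every edge of $B$ entering $Z$ is covered, the same finite number of covered edges leave $Z$, and $e$ leaves $Z$ too. This is impossible as $B$ is fed. So we can cover $B$ in $\omega$ steps.
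\end{proof}

A \emph{good colouring} is a partition of $E$ into a fed set $B$ of blue edges and a drained set $R$ of red edges.

\begin{lemma}\label{lem: absorb}
A countable Eulerian network with a good colouring can be partitioned into pieces none of which is a $bb$-trail.
\end{lemma}
\begin{proof}
It suffices to show that every edge $e$ lies on a monochromatic piece in some good colouring. Such a piece is not a $bb$-trail and its deletion preserves the assumptions, so the lemma follows by recursion.

By symmetry let $e$ be blue. By Lemma \ref{lem: fed} we may assume that $e$ is the last edge of a blue trail from $a$ to an inner vertex $v$. After splitting off this trail we may assume $e=av$. Partition $B$ and $R$ as in Lemma \ref{lem: fed}, and recolour the red circuits blue. By blue and red trails we now mean the trails of these partitions.

We say that a trail \emph{ends in} $Z$ if its terminal vertex, or an infinite final segment, lies in $Z$. \emph{Starting in} $Z$ is defined dually. Let $m(Z)$ be the number of blue trails ending in $Z$, and $k(Z)$ the number of red trails starting in $Z$. For a set $Z$ of inner vertices we have
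\begin{equation}\label{eq: flux}
d^-_B(Z)=d^+_B(Z)+m(Z),\qquad d^+_R(Z)=d^-_R(Z)+k(Z).
\end{equation}

Let $W$ be the set of vertices reachable from $v$ along blue edges. If it contains $a$ or $b$, we are done. We are also done if some infinite red trail $Q$ meets $W$ and $B\cup E(Q)$ is fed, since then we can recolour $Q$ blue. Assume that neither happens. Then for each infinite red trail $Q$ meeting $W$, some set $Z_Q$ witnesses that $B\cup E(Q)$ is not fed. As $B$ is fed, this forces that $Q$ starts in $Z_Q$ and $d^+_B(Z_Q)=d^-_B(Z_Q)<\infty$. In particular, every blue trail ends in $V\setminus Z_Q$.

Let $F$ be the set of blue edges with head in $W$. We show that recolouring $F$ red gives a good colouring. Then $e=av$ lies on a red $aa$-trail by Lemma \ref{lem: fed}, which finishes the proof.

No blue edge leaves $W$, so $B\setminus F$ consists of circuits and initial segments of blue trails. Hence it is fed. Let $Z$ be a set of inner vertices with $d^+_{R\cup F}(Z)<\infty$, and put $Z':=Z\cap W$. Then $d^+_B(Z')\leq d^+_F(Z)$ and $d^-_F(Z)\leq d^-_B(Z')$. By \eqref{eq: flux} it remains to prove $m(Z')\leq k(Z)$.

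Only finitely many red trails meet $Z$. Obtain $U$ from $Z'$ by removing $Z_Q$ for each infinite red trail $Q$ that meets $Z'$. Then $m(U)=m(Z')$ and $d_B^+(U)<\infty$. Each red trail visits $U$ only finitely often, so $d^+_R(U)<\infty$ as well. Since $d^-(U)=d^+(U)$, \eqref{eq: flux} gives $m(U)=k(U)\leq k(Z)$.
\end{proof}

\begin{corollary}\label{cor: waves}
Let $D$ be an Eulerian network. If there is a weak wave on $X$, then $X$ is a wave set. Consequently every union of wave sets is a wave set, and $D/X$ is loose for the largest wave set $X$.
\end{corollary}
\begin{proof}
Identify $V\setminus X$ with $b$ and delete the loops at $b$. A wave on $X$ is now just a partition into pieces without $bb$-trails. Take any partition into pieces, and call two edges related if they lie in the same piece or in the same member of the weak wave. The classes of the generated equivalence relation are countable and Eulerian. Each has a good colouring, in which the circuits of the weak wave and its trails starting at $a$ are blue. Apply Lemma \ref{lem: absorb} to each class. The consequences follow from Lemma \ref{lem: union} and Observation \ref{obs: splice}(i).
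\end{proof}

\begin{lemma}\label{lem: cut}
If $D'$ arises from a loose network $D$ by cutting an edge $xy$, then $D'$ is unhindered. Hence contracting the largest wave set of $D'$ gives a loose reduct of $D$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be a hindrance on $X$ in $D'$. As there is no loop at $a$, we have $X\neq\{a\}$. Let $K_1,K_2\in\mathcal W$ contain $xa$ and $ay$ respectively. Restoring $xy$ joins them to a trail $K$ of $D$, or to a circuit if $K_1=K_2$. If $K_1$ or $K_2$ is an $aa$-trail, this turns $\mathcal W$ into a wave on $X$ in $D$, a contradiction.

So both ends of $K$ lie outside $X$, and the other members of $\mathcal W$ form a hindrance on $X$ in $D-E(K)$. Let $X'$ be given by Lemma \ref{lem: overloaded}. Since $D$ is unhindered, $K$ meets $X'$ in some vertex $v$. Take a hindrance on $X$ in $D-E(K)$ with an $aa$-trail through $v$. Exchanging the continuations of this trail and $K$ at $v$ gives an out-trail and an in-trail. Again we obtain a wave on $X$ in $D$.
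\end{proof}

\subsection{Hindrances and elementary submodels}
A \emph{model} is an elementary submodel of $H(\theta)$, where the regular cardinal $\theta$ is large enough for the network at hand. If a partition into finite sets belongs to a model $M$, then each of its classes is included in $M$ or disjoint from $M$. Thus if $H\in M$ is an Eulerian edge set, then so are $H\cap M$ and $H\setminus M$, and every wave set $S\in M$ of $H$ is a wave set of both. We always assume that our models contain the ambient network.

A model $M$ is \emph{suitable} if there is a regular uncountable $\kappa\in M$ with $|M|<\kappa$ and $M\cap\kappa\in\kappa$.

\begin{lemma}\label{lem: layers}
Let $\mathcal K$ be a family of subsets of $E$ such that $H\setminus M\in\mathcal K$ whenever $M$ is suitable and $H\in\mathcal K\cap M$. Then every member of $\mathcal K$ can be partitioned into sets of the form $H\cap M$, where $M$ is a countable model and $H\in\mathcal K\cap M$.
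\end{lemma}
\begin{proof}
We prove the following by induction on the infinite cardinal $\lambda\leq|E|+\aleph_0$. If $H\in\mathcal K$ and $x\subseteq H(\theta)$ has size at most $\lambda$, then there is a model $M\supseteq x$ of size at most $\lambda$ such that $H\cap M$ has such a partition. The lemma is the case $x=E$.

For $\lambda=\aleph_0$ this is clear. Otherwise write $x=\bigcup_{i<\operatorname{cf}(\lambda)}x_i$ with $|x_i|<\lambda$. Put $M_0:=\emptyset$ and build a continuous increasing chain of suitable models $M_i\ni H$ of size less than $\lambda$, for $0<i<\operatorname{cf}(\lambda)$. We get $M_{i+1}\supseteq M_i\cup x_i$ by applying the induction hypothesis to $H\setminus M_i\in\mathcal K$. The union of the chain is as required.

It remains to arrange suitability. A model of size $\mu$ that includes $\mu\cup\{\mu^+\}$ is suitable. For regular $\lambda$ we choose each $M_{i+1}$ of this form, and let it include $\{\lambda\}$ and the ordinal $\sup(M_i\cap\lambda)$. Then $\lambda$ witnesses suitability at limit steps. For singular $\lambda$ we fix a continuous increasing sequence of cardinals $\mu_i\geq\operatorname{cf}(\lambda)$ with limit $\lambda$, and take $|x_i|\leq\mu_i$. We put all $\mu_i^+$ into $M_1$ and keep $|M_i|=\mu_i\subseteq M_i$ for $i>0$.
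\end{proof}

We need two standard facts about $[A]^{<\kappa}$ for regular uncountable $\kappa$ (see \cite[Chapter 8]{Jech}). First, a choice function on a stationary set is constant on a stationary subset. Second, if $\kappa$ witnesses that $M$ is suitable and $A\in M$, then $M\cap A$ lies in every club that belongs to $M$. This holds because clubs are closed under directed unions of fewer than $\kappa$ sets.

\begin{lemma}\label{lem: reflection}
If $H$ is Eulerian and unhindered and $M\ni H$ is suitable, then $H\setminus M$ is unhindered.
\end{lemma}
\begin{proof}
Suppose not. Let $\kappa$ witness suitability and put $A:=V\cup H$. Then $|A|\geq\kappa$, since otherwise $H\subseteq M$. Let $\mathcal S$ consist of those $N\in[A]^{<\kappa}$ that contain the ends of their edges and for which $H\setminus N$ is hindered. As $M\cap A\in\mathcal S\in M$, the set $\mathcal S$ is stationary. For $N\in\mathcal S$ fix an overloaded set $X_N$ of $H\setminus N$.

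Call a vertex \emph{popular} if it lies in $X_N$ for stationarily many $N$. For instance, $a$ is popular. By the first fact above we may remove a non-stationary subset from $\mathcal S$ and assume that all vertices in $X_N\cap N$ are popular, for every $N\in\mathcal S$.

For $\alpha<\kappa$ we choose recursively a popular vertex $v_\alpha$, a set $N_\alpha\in\mathcal S$ with $v_\alpha\in X_\alpha:=X_{N_\alpha}$, and a hindrance $\mathcal W_\alpha$ on $X_\alpha$ in $H\setminus N_\alpha$ with an $aa$-trail $C_\alpha$ through $v_\alpha$. For all $\beta<\alpha$ we require that $N_\beta\cup E(C_\beta)\subseteq N_\alpha$, and that each member of $\mathcal W_\beta$ has all or none of its edges in $N_\alpha$. These are club conditions, so they can be met. By bookkeeping we ensure that each popular vertex in $\bigcup_{\alpha<\kappa}N_\alpha$ equals $v_\alpha$ for $\kappa$ many $\alpha$.

For $\gamma<\kappa$ let $L_\gamma$ be the set of edges in $N_\gamma\setminus\bigcup_{\beta<\gamma}N_\beta$, and let $L_\kappa$ be the rest of $H$. If $\beta<\gamma\leq\kappa$, then $\mathcal W_\beta$ restricts to a wave on $X_\beta$ in $L_\gamma$. So Lemma \ref{lem: union} gives a weak wave on $\{a\}\cup\bigcup_{\beta<\gamma}X_\beta$ in $L_\gamma$. If $\gamma=\alpha+1$, we put $\mathcal W_\alpha$ first, so that the weak wave contains $C_\alpha$. Let $\mathcal W$ be the union of these weak waves, and put $X:=\bigcup_{\alpha<\kappa}X_\alpha$.

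Suppose $e\in L_\gamma$ has an end $v\in X$ but is not covered by $\mathcal W$. Then $v\neq a$ and $v\in X_\beta$ for some $\beta$ with $\gamma\leq\beta<\kappa$. Hence $v\in X_\beta\cap N_\beta$ is popular. There are at most $\kappa$ such edges, so we can assign to them distinct indices $\alpha>0$ with $v_\alpha=v$. Break $C_\alpha$ at $v$ into a trail from $a$ and a trail to $a$, and attach $e$ to the appropriate one.

The result is a weak wave on $X$ in $H$ that contains $C_0$. By Corollary \ref{cor: waves} there is a wave on $X$ in $H-E(C_0)$. Adding $C_0$ gives a hindrance in $H$, a contradiction.
\end{proof}

\subsection{Linking one edge}
The next lemma is the only reason for allowing circuits to be reversed. Let $Z$ be a set of inner vertices of an Eulerian network and let $k<\omega$. Suppose that $k$ edge-disjoint finite or infinite trails ending at $a$ are \emph{reserved}, that all other edges are \emph{free}, and that $k+1$ free edges leaving $a$ are \emph{marked}. A \emph{probe} is a trail of free edges that starts with a marked edge.

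Consider a probe that stays in $Z$ after leaving $a$. Suppose that it has a final segment $P$ from $x\in Z$ to $x'$, and that a reserved trail has a segment $Q$ from $x'$ to $x$. The corresponding \emph{flip} reverses the circuit formed by $P$ and $Q$. The reserved trail then uses the reverse of $P$ instead of $Q$, and the reverse of $Q$ becomes free.

\begin{lemma}\label{lem: flips}
There is a finite sequence of flips after which some probe ends outside $Z$.
\end{lemma}
\begin{proof}
Suppose not. Let $U\subseteq Z$ be the set of vertices at which a probe ends after some finite sequence of flips. All vertices of a flipped circuit lie in $U$, since after the flip the probe can continue from $x$ along the reverse of $Q$. So edges with an end outside $U$ never change, and therefore no free edge leaves $U$.

Each reserved trail leaves $U$ at most once more than it enters $U$, and the $k+1$ marked edges enter $U$. Since $d^-(U)=d^+(U)$, both numbers are infinite. Hence some reserved trail leaves $U$ infinitely often, and so enters $U$ by an edge $yx$ with $y$ inner. Perform flips after which a probe ends at $x$. Then split off this probe, and the final segment of the reserved trail that begins with $yx$. Let the two new edges take over their roles. The result is again a counterexample, because its probes and flips lift to the network before the splitting.

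Repeat this procedure, writing $U_i$ and $y_ix_i$ for the objects of round $i$. There are rounds $i<j$ that use the same marked edge and the same reserved trail. Undo the splittings of rounds $i,\dots,j$ but keep their flips. Now a probe passes $x_i$ and ends at $x_j$, and a reserved trail has a segment from $x_j$ to $x_i$ with last edge $y_ix_i$. One more flip shows that $y_i\in U_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem: key}
If $D$ is loose and $e$ is an edge at $a$, then $D$ has a loose reduct in which $e$ is represented by an edge between $a$ and $b$.
\end{lemma}
\begin{proof}
By symmetry we only consider edges leaving $a$. Call such an edge \emph{doomed} in a network if there is no loose reduct in which it is represented by an edge $ab$. Edges parallel to a doomed edge are doomed, so we call its head \emph{doomed} too. The representative of a doomed edge in any reduct is doomed. In a loose network doomed vertices are inner. Suppose for a contradiction that $D$ has a doomed vertex. We will find a wave set containing it.

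A \emph{run} is a sequence of networks $D_n$, with perfect waves $\mathcal W_n$ on sets $X_n$, such that $G_n:=D_n/X_n$ is loose. It starts with $D_0=D$ and $X_0=\{a\}$. In each step we either do nothing, or obtain $D_{n+1}$ by cutting an \emph{eligible} edge. This is an edge that has no end in $X_n$ and is incident with a doomed vertex of $G_n$. After a cut we take a wave on the largest wave set of $D_{n+1}/X_n$, which is perfect by Lemma \ref{lem: cut}. Prolonging it along $\mathcal W_n$ gives $\mathcal W_{n+1}$ and $X_{n+1}$.

Thus $G_{n+1}$ is a reduct of $G_n$, and each member of $\mathcal W_n$ extends to a member of $\mathcal W_{n+1}$. A doomed vertex stays doomed as long as it is outside $X_n$. Call an out-trail of $\mathcal W_n$ \emph{doomed} if it ends at a doomed vertex of $G_n$. Its later extensions are then doomed as well. Moreover,
\begin{equation}\label{eq: half}
\text{every out-trail that starts with a half of a cut edge is doomed.}
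\end{equation}
Indeed, the cut can be made by adding a token at a doomed vertex $v$ and splitting off, and then this half represents the doomed token edge $av$.

Let $X^*$ be the union of the sets $X_n$ over all finite runs. Let $Y$ consist of $X^*$ and all vertices that are doomed in some $G_n$ of some finite run. Then $b\notin Y$ and $Y\neq\{a\}$. We show that $Y$ is a wave set of $D$, contradicting looseness.

Let $\mathcal K$ be the family of those Eulerian $H\subseteq E$ that have a wave set $S\subseteq Y$ such that
\begin{equation}\label{eq: S}
\text{every edge of $D$ with an end in $X^*\setminus S$ belongs to $H$.}
\end{equation}
Clearly $E\in\mathcal K$.

\begin{claim}
If $M$ is a model and $H\in\mathcal K\cap M$, then $H\setminus M\in\mathcal K$.
\end{claim}
\begin{proof}
Take a witness $S\in M$ for $H$. It is a wave set of $H\setminus M$. Every $v\in X^*\cap M$ lies in the set $X_n$ of a finite run in $M$. The cut edges of this run and their halves lie in $M$, so $X_n$ is a wave set of $E\setminus M$. By \eqref{eq: S} and Observation \ref{obs: splice}, $S\cup X_n$ is a wave set of $H\setminus M$. The union of these sets is a wave set by Corollary \ref{cor: waves}. It satisfies \eqref{eq: S} for $H\setminus M$, because the ends of an edge in $M$ lie in $M$.
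\end{proof}

Fix a countable model $M$ and $H\in\mathcal K\cap M$ with a witness $S\in M$, and put $L:=H\cap M$. By Lemma \ref{lem: layers} it suffices to prove that $Y$ is a wave set of $L$. Vertices outside $M$ are isolated in $L$. So by Corollary \ref{cor: waves} we only need to find, for a given $y\in Y\cap M$, a wave set of $L$ that contains $y$ and is included in $Y$.

Take a finite run in $M$ that witnesses $y\in Y$. Extend it to an infinite run, all of whose finite initial segments lie in $M$, such that no edge in $M$ remains eligible forever. Let $Y'\subseteq Y$ be the set of vertices in $M$ that lie in some $X_n$ or are doomed in some $G_n$ of this run. Every edge of $L$ with an end in $Y'$ is eventually cut or covered by $\mathcal W_n$.

If no extension of an out-trail is ever doomed, we call the union of its extensions a \emph{live trail}, and its edges \emph{live}. In $L/S$ identify the vertices outside $Y'\cup S$ with $b$, and delete the edges with no inner end. Let $B$ be the set of live edges of this Eulerian network, and $R$ the set of its other edges. We show that this is a good colouring. Then $Y'\cup S$ is a wave set of $L$ by Lemma \ref{lem: absorb} and Observation \ref{obs: splice}, and we are done.

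\begin{claim}
$B$ is fed, and no edge of $R$ enters $b$.
\end{claim}
\begin{proof}
The tail of a live edge lies in some $X_n$, so no edge of $B$ leaves $b$. A vertex of $Y'$ on a live trail lies in some $X_n$, since otherwise it would be a doomed terminal vertex of the trail. Hence, by \eqref{eq: S}, if a live trail has an edge in $M$, then all its edges at $Y'\setminus S$ are in $L$. As live trails start at $a$, it follows that $B$ is fed.

Let $uv\in L$ leave $Y'$. It is never cut, since otherwise $v\in Y'$ by \eqref{eq: half}. So for all large $n$ it is the last edge of an out-trail of $\mathcal W_n$. As $v$ is never doomed, $uv$ is live.
\end{proof}

It remains to refute the existence of a set $Z\subseteq Y'\setminus S$ with $d^-_R(Z)>d^+_R(Z)$. Suppose there is one. Let $L_n\subseteq E(D_n)$ arise from $L$ by replacing its edges cut so far by their halves. Then $J_n:=L_n/X_n$ is an Eulerian subnetwork of $G_n$. Put $Z_n:=Z\setminus X_n$.

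\begin{claim}\label{clm: count}
There are $n,k<\omega$ such that in $J_n$ exactly $k$ edges go from $Z_n$ to $a$, all other edges leaving $Z_n$ are live, and more than $k$ edges from $a$ to $Z_n$ are doomed in $G_n$.
\end{claim}
\begin{proof}
Call a member of $\mathcal W_n$ \emph{dead} if it is a circuit, an in-trail or a doomed out-trail. Take a finite $F\subseteq R$ that contains all edges of $R$ leaving $Z$ and a larger number of edges entering $Z$. Choose $n$ such that each edge of $F$ has been cut or lies on a dead member of $\mathcal W_n$.

Let $R_n$ be the set of edges of $L_n$ on dead members. It contains all halves in $L_n$ by \eqref{eq: half}, and no live edge. Cutting an edge does not change the number of entering minus leaving edges. Thus $d^-_{R_n}(Z)>d^+_{R_n}(Z)$.

By \eqref{eq: S}, a member of $\mathcal W_n$ that meets $L_n$ has all its edges at $Z\cap X_n$ in $L_n$. So a dead member contributes $1$ to $d^-_{R_n}(Z)-d^+_{R_n}(Z)$ if its last edge is in $L_n$ and has its head in $Z_n$. It contributes $-1$ if its first edge is in $L_n$ and has its tail in $Z_n$, and $0$ otherwise. Members of the second kind correspond to the edges of $J_n$ from $Z_n$ to $a$. Their number $k$ is finite, as each leaves $Z$ by an edge of $R_n$. So there are more than $k$ members of the first kind.

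Any other edge of $J_n$ leaving $Z_n$ is uncut and has no end in $X_n$. It leaves $Z$ and is not in $F$, so it is live.
\end{proof}

Fix $n$ and $k$. For each edge of $G_n$ entering $a$, the later extensions of its in-trail form a finite or infinite trail of $G_n$ ending with that edge. Call the edges of these trails \emph{returning}. They are not live. So a returning edge of $J_n$ at $Z_n$ is either one of the $k$ edges to $a$ or has its head in $Z_n$. In the second case its head lies in $X^*\setminus S$, and its successor is in $J_n$ by \eqref{eq: S}. Therefore the returning edges of $J_n$ at $Z_n$ form $k$ trails ending at $a$, all of whose internal vertices lie in $Z_n$.

Reserve these trails and mark $k+1$ of the doomed edges from Claim \ref{clm: count}. Apply Lemma \ref{lem: flips} in $J_n$ to the set of vertices in $Z_n$ that are incident with no live edge of $J_n$. All flips take place inside $Z_n$ and avoid live edges, and all free edges leaving $Z_n$ are live. So after the flips there is a probe $P$ without live edges that starts with a doomed edge $f$ and ends at a vertex $w\in Z_n$ of a live trail. We show that this live trail is doomed after all.

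Choose $N>n$ so large that all flipped edges and all edges of $P$ have been cut or are covered by $\mathcal W_N$, and that the part of the live trail in $\mathcal W_N$ contains $w$. In $\mathcal W_N$ delete the edges inside $X_n$. Restore each edge cut after step $n$, thereby joining an in-trail to an out-trail. This gives a set $\mathcal T$ of edge-disjoint circuits and trails of $G_n$, none of them an $aa$-trail. Its trails ending at $a$ consist of returning edges, and its other members contain no such edge.

We obtain $G_N$ from $G_n$ by deleting the edges of $\mathcal T$ and the vertices in $X_N\setminus X_n$, and adding an edge $xa$ for each initial vertex $x\neq a$ and an edge $ax$ for each terminal vertex $x\neq a$ of a trail in $\mathcal T$, counted with multiplicity. Any other partition of these edges into circuits and possibly trivial trails, with the same initial and terminal vertices and no $aa$-trail, also exhibits $G_N$ as a reduct of $G_n$. To see this, add a token at an inner vertex of each of the finitely many trails avoiding $a$, use it to break that trail into a trail to $a$ and a trail from $a$, and split everything off. The same is true if we first reverse finitely many circuits among these edges.

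Let $T\in\mathcal T$ come from the live trail through $w$, and let $u$ be its terminal vertex. Take a finite $\mathcal F\subseteq\mathcal T$ that contains $T$ and covers $P$ and all flipped edges, and perform the flips. The trails ending at $a$ are rerouted but keep their ends. Among the other edges of $\mathcal F$, each flip replaces a trail by a trail with the same ends, so in-degree minus out-degree is unchanged at every vertex.

Hence these other edges can be partitioned into circuits and possibly trivial trails with the same initial and terminal vertices as before, where one of the trails is $P$ continued along $T$ from $w$ to $u$. None of these trails ends at $a$. So $G_N$ is a reduct of $G_n$ in which the doomed edge $f$ is represented by an edge $au$. Thus $u$ is doomed in $G_N$, although $T$ comes from a live trail. This contradiction shows that $R$ is drained and completes the proof of Lemma \ref{lem: key}.
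\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm: network}]
Take a wave on the largest wave set $X$. It is enough to partition a reorientation of $D/X$ into pieces without $aa$-trails, since we can prolong these pieces along the wave. So by Corollary \ref{cor: waves} we may assume that $D$ is loose.

By Lemma \ref{lem: reflection} we can apply Lemma \ref{lem: layers} to the family of unhindered Eulerian subsets of $E$. Thus it suffices to find such a partition for $H\cap M$, where $H$ is unhindered and Eulerian and $M\ni H$ is a countable model.

Contracting the largest wave set of $H$ gives a loose reduct. Starting with it, we construct a sequence of loose networks, each a reduct of the previous one, and carry out every step inside $M$. Call an edge of $H$ or a token edge \emph{settled} if it has been deleted with a circuit, or is represented by an edge with no inner end. Later steps do not affect the piece of a settled edge.

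Any edge in $M$ can be settled. If its representative is not incident with $a$, we first cut it and apply Lemma \ref{lem: cut}. Then we apply Lemma \ref{lem: key}. So in $\omega$ steps we settle all edges of $H\cap M$ and of all the tokens added. Their pieces lie in $M$, and none is an $aa$-trail because loose networks have no loop at $a$.

Remove each token by joining the $ba$-trail and the $ab$-trail through its two edges into a $bb$-trail. Reversing a circuit does not change which edges lie on circuits, so we have partitioned a reorientation of $H\cap M$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lock}]
By a theorem of Nash-Williams \cite{NW}, the edges of a graph with no finite cut of odd size can be partitioned into cycles. Apply it after identifying $T$ to a single vertex, and orient the cycles. In the resulting orientation of $G$ identify $A_1$ with a new vertex $a$, and $T\setminus A_1$ with a new vertex $b$. This is an Eulerian network.

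Theorem \ref{thm: network} gives a partition into pieces and a set $X_1\subseteq V$ with $X_1\cap T=A_1$. Reverse all $ba$-trails of the partition. In the new orientation of $G$ every edge of $\delta(X_1)$ leaves $X_1$.

Now identify $A_2$ with $a$ and $T\setminus A_2$ with $b$ instead. The same trails and circuits show that this network is Eulerian. Theorem \ref{thm: network} gives a new partition into pieces and a set $X_2$ with $X_2\cap T=A_2$. No edge of $\delta(X_1)$ lies on a circuit, so all of them still leave $X_1$. Hence, for both $i=1$ and $i=2$, a piece has exactly one edge in $\delta(X_i)$ if it joins $A_i$ and $T\setminus A_i$, and none otherwise.

From each piece with two distinct ends in $T$ take a path with the same ends. It retains the edges of the piece in both cuts, so these paths lock $A_1$ and $A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $T:=\{s_1,t_1,s_2,t_2\}$. If the two pairs meet, say $s_1=s_2$, then we lock $\{s_1\}$ and keep the paths ending at $s_1$. Otherwise we lock $A_1:=\{s_1,s_2\}$ and $A_2:=\{s_1,t_2\}$, with cuts $\delta(X_1)$ and $\delta(X_2)$.

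Let $\mathcal P_0$ be the set of the $s_1t_1$-paths and $s_2t_2$-paths obtained, $\mathcal P_1$ that of the $s_1t_2$-paths and $s_2t_1$-paths, and $\mathcal P_2$ that of the $s_1s_2$-paths and $t_1t_2$-paths. Then $\delta(X_i)$ is orthogonal to $\mathcal P_0\cup\mathcal P_i$. By symmetry we may assume that there is an injection $\varphi\colon\mathcal P_1\to\mathcal P_2$.

For $P\in\mathcal P_1$ the paths $P$ and $\varphi(P)$ share an end, and their union contains an $s_1t_1$-path or an $s_2t_2$-path. This path uses the only edge of $\delta(X_1)$ in the union. These paths together with $\mathcal P_0$, and the cut $\delta(X_1)$, are as required.
\end{proof}

\subsection{Proof of Corollaries \ref{cor: Hu} and \ref{cor: char}}
Corollary \ref{cor: Hu} follows by applying Theorem \ref{thm: main} after doubling every edge.

In Corollary \ref{cor: char}, (ii) implies (i) by Theorem \ref{thm: main} if $H$ consists of two edges. If $H$ is complete bipartite, we lock one of its vertex classes, with $T=V(H)$.

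Suppose that (ii) fails. A connected graph with no triangle and no induced path of length three is complete bipartite. So $H$ has an induced subgraph $H'$ that is a triangle, a path of length three, a path of length two together with a disjoint edge, or three disjoint edges. In each case some map $\psi\colon V(H')\to\{1,2,3\}$ takes the three edges of $H'$ to the three pairs.

Build $G$ on $V(H)$ and four new vertices $z,z_1,z_2,z_3$. Join $z$ to each $z_i$ by two edges, and each $v\in V(H')$ to $z_{\psi(v)}$ by four edges. Then $G$ is Eulerian. A path joining the ends of an edge of $H$ uses two of the six edges at $z$, so at most three such paths are edge-disjoint. But the deletion of three edges leaves two of the $z_i$ joined to $z$ and every $v\in V(H')$ joined to $z_{\psi(v)}$, so some such path survives. Hence (i) fails.

\section{Outlook}\label{sec: outlook}
Two sets $A,A'\subseteq T$ \emph{cross} if $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and $T\setminus(A\cup A')$ are all nonempty. In a finite inner Eulerian graph every family without three pairwise crossing members can be locked \cite{KL}. Theorem \ref{thm: lock} and the result of \cite{JooLC} suggest that this remains true in infinite graphs.

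\begin{conjecture}
Let $G$ be inner Eulerian with respect to $T$, and let $\mathcal A$ be a finite family of subsets of $T$ with no three pairwise crossing members. Then some set of edge-disjoint $T$-paths locks every member of $\mathcal A$.
\end{conjecture}

Reorientations are harmless for undirected graphs, but they prevent Theorem \ref{thm: network} from implying the Aharoni--Berger theorem for general digraphs. They enter the proof only through Lemma \ref{lem: flips}.

\begin{question}
Does Theorem \ref{thm: network} hold with $D$ itself in place of a reorientation of $D$?
\end{question}

\end{document}
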